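\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\title{Closed exotic 4-manifolds with small trisection genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that there are infinitely many pairwise exotic closed orientable $4$-manifolds with a common trisection genus, which is at most $7$. We also give genus-$4$ trisections for a family of $4$-manifolds associated with $(1,1)$-knots. This family contains aspherical manifolds, for which $4$ is the least possible genus.
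\end{abstract}
\maketitle

\section{Introduction}

A \textit{trisection}, in the sense of Gay and Kirby~\cite{GK}, cuts a closed smooth $4$-manifold $X$ into three $1$-handlebodies that meet along a closed surface. The least possible genus of this surface is the \textit{trisection genus} $g(X)$. Two smooth manifolds form an \textit{exotic pair} if there is a homeomorphism between them but no diffeomorphism. Lambert-Cole and Meier~\cite{LM} conjectured that $g$ is additive under connected sum, and showed that this would imply the following.

\begin{conj}\label{conj}
The two members of an exotic pair of closed orientable $4$-manifolds have equal trisection genus.
\end{conj}

Whether or not this holds, one would like to know at which genus exotic pairs first appear. For manifolds with boundary, Takahashi~\cite{Tak} found an exotic pair of genus $4$. In the closed orientable case there is none of genus at most $2$, by the classification of Meier and Zupan~\cite{MZ17}, and Meier~\cite{Mei} has proposed a classification in genus $3$. Closed exotic pairs of equal genus were constructed in \cite{MZ18} and \cite{LM}. The smallest value recorded in \cite{Tak} is $23$, which comes from the work of Spreer and Tillmann~\cite{ST}. Baykur and Saeki~\cite{BS} gave genus-$20$ trisections in an exotic family. All these examples come from complex surfaces or Lefschetz fibrations. Our main result brings the genus down to at most $7$ for a whole infinite family.

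\begin{thm}\label{main}
There are infinitely many pairwise exotic closed orientable $4$-manifolds with the same trisection genus, and this genus is $4$ or $7$. More precisely, there are closed $4$-manifolds $Z_0=S^1\times L(4,1),Z_1,Z_2,\dots$ with the following properties.
\begin{enumerate}
\item $g(Z_0)=4$, and $Z_j$ admits a genus-$7$ trisection for every $j\geq1$.
\item Every $Z_j$ is homeomorphic to $Z_0$.
\item The $Z_j$ with $j\geq1$ represent infinitely many diffeomorphism types, none of which is that of $Z_0$.
\end{enumerate}
\end{thm}

It follows that either $(Z_0,Z_1)$ is a closed exotic pair of genus exactly $4$, or it is a counterexample to Conjecture~\ref{conj}. We have not been able to decide which.

The manifold $Z_j$ is a circle sum of $Z_0$ with the mapping torus $Y_j$ of complex conjugation on the Brieskorn sphere $\Sigma(2,3,12j-5)$. We choose the circle in $Y_j$ so that killing its fourth power makes $\pi_1(Y_j)$ cyclic. The $Z_j$ are then distinguished by Miyazawa's degree invariant from real Seiberg--Witten theory. The idea of destroying a $2$-knot group by giving a meridian finite order, while retaining this invariant, is taken from Miyazawa's construction of exotic projective planes in $S^4$~\cite{Miy}. Changing the meridian inside a fixed mapping torus goes back to Plotnick~\cite{Plo}, and our topological argument follows Kim and Ruberman~\cite{KR}.

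Exotic $4$-spheres have recently been announced. See \cite{Cond} and \cite{Circ} for consequences of the announcement, which include exotic smoothings of $S^1\times L(p,q)$. An exotic $4$-sphere would refute Conjecture~\ref{conj}. We know of no estimate for the trisection genus of those examples, and this paper does not depend on them.

The bound in Theorem~\ref{main} comes from genus-$4$ trisections of both summands. Let $K$ be a knot in a closed $3$-manifold $M$, with exterior $E$ and meridian $\mu$, and let $s$ be the class of the first factor of $S^1\times E$. For $n\in\ZZ$, put
\[
X(M,K,n)=(S^1\times E)\cup(T^2\times D^2),
\]
where $\partial D^2$ is glued to a curve in the class $s+n\mu$. Recall that $K$ is a \textit{$(1,1)$-knot} if $M$ has a genus-$1$ Heegaard splitting in which $K$ meets each solid torus in one boundary-parallel arc.

\begin{thm}\label{genus4}
If $K\subset M$ is a $(1,1)$-knot, then $X(M,K,n)$ admits a genus-$4$ trisection for every $n$. If moreover its fundamental group is not cyclic, then its trisection genus is $4$.
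\end{thm}

For $n=0$, such trisections can be obtained from the spun diagrams of Meier~\cite{Mei} by the surgery operation of Gay and Meier~\cite{GM}. For $S^1\times L(p,q)$ they were found by Koenig~\cite{Koe}. We need the case $n=2$, and also a particular curve on the central surface in the case $n=1$.

\section{Preliminaries}

Unless stated otherwise, manifolds are compact, connected, oriented and smooth. We write $\nu A$ for an open tubular neighborhood of $A$.

\subsection{Trisections and circle sums}

\begin{defi}[{\cite{GK}}]
A \textit{$(g,k)$-trisection} of a closed $4$-manifold $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ such that
\begin{itemize}
\item each \textit{sector} $X_i$ is diffeomorphic to $\natural^k(S^1\times B^3)$;
\item for $i\neq j$, the intersection $H_{ij}=X_i\cap X_j=\partial X_i\cap\partial X_j$ is a $3$-dimensional handlebody of genus $g$;
\item the \textit{central surface} $F=X_1\cap X_2\cap X_3$ is the boundary of each $H_{ij}$.
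\end{itemize}
\end{defi}

In this situation $\chi(X)=2+g-3k$, and $\pi_1(X_i)\to\pi_1(X)$ is onto. Consequently,
\begin{equation}\label{lower}
\text{if $\chi(X)=0$ and $\pi_1(X)$ is not cyclic, then } g(X)\in\{4,7,10,\dots\}.
\end{equation}
Some authors allow the three sectors to have different values of $k$. Our results hold for that convention too, with ``$4$ or $7$'' replaced by ``between $4$ and $7$''.

\begin{defi}
A simple closed curve $\gamma\subset F$ is a \textit{core} of the trisection if each $H_{ij}$ contains a properly embedded disk, and each $\partial X_i$ contains an embedded $2$-sphere, meeting $\gamma$ transversely in one point.
\end{defi}

Let $\gamma\subset X$ and $\gamma'\subset X'$ be oriented circles in $4$-manifolds. A \textit{circle sum} along $\gamma$ and $\gamma'$ is a manifold $(X-\nu\gamma)\cup(X'-\nu\gamma')$, glued by an orientation-reversing isomorphism of the normal sphere bundles that covers an orientation-preserving map $\gamma\to\gamma'$. There are two such gluings up to isotopy. The arguments on fundamental groups, homeomorphism types and degrees below apply to both. The fundamental group of a circle sum is $\pi_1(X)*\pi_1(X')$ modulo the relation $\gamma=\gamma'$.

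\subsection{The real Seiberg--Witten degree}

Let $X$ be a $4$-manifold and let $\ell:\pi_1(X)\to\ZZ/2$ be onto. Let $\widetilde X$ be the associated double cover, with deck transformation $\iota$. A \textit{real spin structure} $\fs$ on $X$ consists of such an $\ell$, a spin structure on $\widetilde X$, and a lift of $\iota$ to the spin bundle whose square is $-1$ (see \cite[Section~2]{MPT}). A compact manifold has only finitely many of them.

A spin structure on $X$ together with an epimorphism $\varphi:\pi_1(X)\to\ZZ/4$ determines a real spin structure with $\ell=\varphi\bmod2$. Indeed, one pulls the spin structure back to $\widetilde X$ and twists it by the double cover of $\widetilde X$ defined by $\varphi$. This construction commutes with restriction and gluing.

Suppose that $X$ is closed. We call $\fs$ \textit{acyclic} if $H_*(X;\RR_\ell)=0$, where $\RR_\ell$ is the local system defined by $\ell$. In that case $\iota$ acts trivially on $H^*(\widetilde X;\RR)$. Hence $2\sigma(X)=\sigma(\widetilde X)=\sigma(X)$, so the signature and the Dirac index vanish. The finite-dimensional approximation of the real Seiberg--Witten map is then a stable map between spheres of equal dimension. The absolute value of its degree is an invariant
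\[
|\deg(X,\fs)|\in\ZZ_{\geq0}
\]
of the pair $(X,\fs)$; see \cite{Miy} and \cite{Bar}. Let $\mathcal{D}(X)$ be the set of its values over all acyclic real spin structures and both orientations. This is a finite set, and it depends only on the diffeomorphism type of $X$.

For $j\geq1$, let $\tau$ be complex conjugation on the Brieskorn sphere $\Sigma(2,3,12j-5)\subset\CC^3$, and let $Y_j$ be the mapping torus of $\tau$. The quotient by $\tau$ is $S^3$, and the branch set is a Montesinos knot $K_j$ with three tangles, of multiplicities $2$, $3$ and $12j-5$. For example, $K_1$ is the $(-2,3,7)$-pretzel knot, up to mirror image. The manifold $Y_j$ is a homology $S^1\times S^3$, and its real spin structures are acyclic.

\begin{thm}\label{deg}
\begin{enumerate}
\item If $X$ has a metric of positive scalar curvature and $\fs$ is acyclic, then $|\deg(X,\fs)|=1$.
\item For every real spin structure $\fs$ on $Y_j$, we have $|\deg(Y_j,\fs)|=4j-1$.
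\end{enumerate}
\end{thm}

Part (1) is \cite[Proposition~1.3]{Bar}. Part (2) combines the following results. The manifold $Y_j$ is obtained by surgery on the $2$-twist spin $S_j$ of $K_j$ \cite{Zee}, and $|\deg(Y_j)|=|\deg(S_j)|$ by \cite[Theorem~1.8 and Section~7]{MPT}. Next, $|\deg(S_j)|=|\deg(K_j)|=4j-1$ by \cite[Section~4]{Miy}; see also \cite[Section~5.1]{KPT}. The real spin structures on $Y_j$ differ only in the sign of the lift, which does not affect $|\deg|$. The orientation is also immaterial, because $\tau=\tau^{-1}$ gives $Y_j$ an orientation-reversing diffeomorphism.

\begin{lem}\label{product}
Let $\fs$ and $\fs'$ be acyclic real spin structures on closed $4$-manifolds $X$ and $X'$. Let $Z$ be a circle sum along circles on which $\ell$ and $\ell'$ are non-zero, and suppose that $\fs$ and $\fs'$ glue to a real spin structure $\fs''$ on $Z$. Then $\fs''$ is acyclic, and
\[
|\deg(Z,\fs'')|=|\deg(X,\fs)|\cdot|\deg(X',\fs')|.
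\]
\end{lem}

\begin{proof}
The $\RR_\ell$-homology of $S^1\times B^3$ and of $S^1\times S^2$ vanishes. By the Mayer--Vietoris sequence, so does that of $X-\nu\gamma$, $X'-\nu\gamma'$ and $Z$.

We use Miyazawa's gluing theorem \cite[Theorem~2.12]{Miy}. It applies when the closed manifold, the two pieces and their common boundary have connected double covers and vanishing $H^1(\,\cdot\,;\RR_\ell)$. It states that the real Bauer--Furuta invariant of the closed manifold is the pairing of the two relative invariants, which take values in the real Floer spectra of the boundary.

The product metric on $S^1\times S^2$ has positive scalar curvature, and it extends over $S^1\times B^3$ as such a metric. So the real Floer spectrum is the sphere spectrum, with no shift in dimension. Each of our pieces $A$ has vanishing twisted homology and a double cover of signature zero. Its relative invariant is therefore an integer $d(A)$, defined up to sign, and the pairing is multiplication. Applying Theorem~\ref{deg}(1) to the double of $S^1\times B^3$ gives $|d(S^1\times B^3)|=1$. Thus $|d(X-\nu\gamma)|=|\deg(X,\fs)|$, and likewise for $X'$. The formula follows.
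\end{proof}

\section{Trisections of $X(M,K,n)$.}

Throughout this section we write the filling in $X(M,K,n)$ as $U\times S^1_\lambda$. Here $\partial E=S^1_\mu\times S^1_\lambda$, and $U$ is a solid torus with $\partial U=S^1_s\times S^1_\mu$ and meridian $s+n\mu$. We first identify the two cases that we need.

\begin{lem}\label{identify}
\begin{enumerate}
\item If $K$ is null-homologous, then $X(M,K,1)\cong S^1\times M$.
\item $X(S^3,K_j,2)\cong Y_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $n=1$ the class $s$ is a longitude of $U$. So the rotation of $S^1\times E$ extends to a free circle action with quotient $M$. Its Euler class is dual to $\pm[K]=0$.

(2) The suspension flow of $\tau$ is a circle action on $Y_j$. It is free over the exterior $E$ of $K_j$, and this part is $S^1\times E$ because $H^2(E;\ZZ)=0$. The part over a neighborhood of $K_j$ is the product of $S^1_\lambda$ with the mapping torus of the half-turn of $D^2$. The class of $\partial D^2$ is $ms+2\mu$ with $m$ odd. Changing the trivialization by maps $E\to S^1$ changes $m$ by arbitrary even integers, so we may take $m=1$.
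\end{proof}

Now let $K$ be a $(1,1)$-knot. The Heegaard torus cuts $E$ into $E_1\cup_PE_2$, where $P$ is a torus with two holes. The annulus $E_i\cap\partial E$ has the form $S^1_\mu\times J_i$, where $S^1_\lambda=J_1\cup J_2$. Since the arcs of $K$ are boundary-parallel, $E_i$ is obtained from a collar of this annulus by attaching one $1$-handle. Let $\alpha_i\subset P$ be its belt circle. It is a meridian of the $i$-th solid torus, and is non-separating in $P$.

\begin{lem}\label{handles}
There are a closed $3$-manifold $N\supset S^1\times P$ and an open book on $N$, with pages extending the surfaces $\{\theta\}\times P$, such that
\[
X(M,K,n)=D_1\cup h_1\cup(N\times[1,2])\cup h_2\cup D_2.
\]
Here $D_i\cong\natural^2(S^1\times B^3)$, and $h_i$ is a $2$-handle attached to $N\times\{i\}$ along $\kappa_i=\{\theta_i\}\times\alpha_i$ with the page framing. The points $\theta_1,\theta_2\in S^1$ may be chosen freely.
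\end{lem}

\begin{proof}
Put $Q_i=(S^1\times E_i)\cup(U\times J_i)$. Then $X(M,K,n)=Q_1\cup_NQ_2$, where $N$ is $S^1\times P$ with a copy of $U$ glued to each boundary torus. The boundary circles of $\{\theta\}\times P$ represent $\pm\mu$, which is a longitude of $U$. Hence these surfaces extend to the pages of an open book whose binding consists of the central circles of the two solid tori.

By the description of $E_i$, the manifold $Q_i$ is obtained from a thickening of $U\times J_i\cong S^1\times B^3$ by attaching the product of $S^1$ with a $3$-dimensional $1$-handle. This product is the union of a $4$-dimensional $1$-handle and a $2$-handle. The belt circle of the $2$-handle is $\{\theta_i\}\times\alpha_i$, with the product framing. Let $D_i$ be the union of $S^1\times B^3$ and the $1$-handle, and turn the $2$-handle upside down.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus4}]
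Two pages $P_+$ and $P_-$ cut $N$ into genus-$3$ handlebodies $B_1$ and $B_2$. We identify each $B_i$ with $P\times[-1,1]$ so that $P_\pm=P\times\{\pm1\}$ and $\kappa_i=\alpha_i\times\{0\}\subset B_i$. Choose a point $p\in\alpha_2-\alpha_1$, and let $a=\{p\}\times[0,1]\subset B_2$. Put
\[
V=B_2-\nu(\kappa_2\cup a),\qquad V'=\overline{N-V}.
\]
Then $V'$ is the boundary sum of $B_1$ and a solid torus around $\kappa_2$. The annulus $\alpha_2\times[0,1]$, cut along $a$, is a disk in $V$ that meets a meridian of $\kappa_2$ once. So $N=V\cup V'$ is a stabilization of $B_1\cup B_2$, and both $V$ and $V'$ are handlebodies of genus $4$.

The knot $\kappa_1$ is parallel into $\partial B_1$. It meets the disk $b\times[-1,1]\subset B_1$ once, where $b\subset P$ is an arc that misses $p$ and meets $\alpha_1$ once. Therefore $V'$ is a boundary sum of four solid tori, two of which have central circles $\kappa_1$ and $\kappa_2$. Define
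\[
X_1=D_1\cup\bigl(V\times[1,\tfrac32]\bigr),\quad
X_2=D_2\cup\bigl(V\times[\tfrac32,2]\bigr),\quad
X_3=h_1\cup(V'\times[1,2])\cup h_2 .
\]
For $i=1,2$ the sector $X_i$ is $D_i$ with a collar added along $V\subset\partial D_i$. In $X_3$, the handles $h_1$ and $h_2$ cancel two of the four $1$-handles of $V'\times[1,2]$. So all three sectors are diffeomorphic to $\natural^2(S^1\times B^3)$.

We have $H_{12}=V\times\{\frac32\}$. For $i=1,2$, the intersection $H_{i3}$ is the result of Dehn surgery on $V'$ along $\kappa_i$, with a collar added. This is a genus-$4$ handlebody, because $\kappa_i$ is the central circle of a solid torus summand. We thus have a $(4,2)$-trisection with central surface $F=\partial V\times\{\frac32\}$. The last assertion follows from \eqref{lower}.
\end{proof}

\begin{lem}\label{Y}
Each $Y_j$ admits a $(4,2)$-trisection.
\end{lem}

\begin{proof}
A Montesinos knot with three tangles, one of multiplicity $2$ and two of odd multiplicity, is a $(1,1)$-knot (\cite[Theorem~2.2]{MSY}; see also \cite{KS}). So Theorem~\ref{genus4} and Lemma~\ref{identify}(2) apply.
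\end{proof}

\begin{rem}
The manifolds $Y_j$ are aspherical, and $g(Y_j)=4$. No closed orientable aspherical $4$-manifold has smaller trisection genus. Indeed, consider a $(g,k)$-trisection with $g\leq3$. If $k\leq1$, the fundamental group is cyclic. Otherwise $k\geq g-1$, and the fundamental group is free by \cite{MSZ}.
\end{rem}

\begin{lem}\label{core}
The manifold $Z_0=S^1\times L(4,1)$ admits a $(4,2)$-trisection with a core $c_0$ that generates the torsion subgroup of $\pi_1(Z_0)\cong\ZZ\times\ZZ/4$.
\end{lem}

\begin{proof}
On the Heegaard torus of $L(4,1)$, take meridians $\alpha_1$ and $\alpha_2$ of slopes $(1,0)$ and $(1,4)$, and a curve $c_0$ of slope $(0,1)$. Then $c_0$ meets each $\alpha_i$ once, and it generates $\pi_1(L(4,1))$. Let $K$ be a trivial knot in a small ball that is disjoint from these curves and from the meridian disks, and suppose that $K$ meets the torus in two points. By Lemma~\ref{identify}(1), we have $X(L(4,1),K,1)\cong Z_0$. We use the trisection constructed above, and place $c_0$ on the page $P_-$, so that it lies on $F$. The curve $c_0$ has order $4$ already in $\pi_1(E)$, and it projects to a generator of $\pi_1(L(4,1))$. So it generates the torsion subgroup of $\pi_1(Z_0)$.

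We first find the disks. Let $e_i\subset P$ be a properly embedded arc that misses $\alpha_i$ and meets $c_0$ once. Such an arc is obtained by pushing a parallel copy of $\alpha_i$ into a hole of $P$. We may assume that $p\notin e_1$. The disk $e_2\times[-1,1]\subset B_2$ misses $\kappa_2\cup a$, so it lies in $V$. The disk $e_1\times[-1,1]\subset B_1$ is properly embedded in $V'$ and misses $\kappa_1\cup\kappa_2$, so it gives disks in both $H_{13}$ and $H_{23}$. Each of these disks meets $c_0$ once.

We next find the spheres. For $i=1,2$, the boundary of $X_i$ is obtained from $N$ by surgery on $\kappa_i$. The torus $S^1\times\alpha_i$ contains $\kappa_i$, induces the surgery framing on it, and meets $c_0$ once. After the surgery it becomes a sphere meeting $c_0$ once. For $X_3$, use the torus
\[
\alpha_1\times\partial([-1,1]\times[1,2])\subset\partial(B_1\times[1,2]).
\]
It lies in $\partial(V'\times[1,2])$ because $p\notin\alpha_1$. It contains the attaching circle of $h_1$ and induces its framing, it misses the attaching circle of $h_2$, and it meets $c_0$ once. So it becomes the required sphere in $\partial X_3$.
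\end{proof}

\section{Trisection genera of closed exotic $4$-manifolds.}

We begin by showing that a circle sum along a core costs no extra genus.

\begin{lem}\label{sum}
Let $X$ have a $(g,k)$-trisection, and let $\gamma$ be any simple closed curve on its central surface. Let $X'$ have a $(g',k')$-trisection with a core $\gamma'$. Then a circle sum along $\gamma$ and $\gamma'$ admits a $(g+g'-1,\,k+k'-1)$-trisection.
\end{lem}

\begin{proof}
A neighborhood of $F$ is $F\times D^2$, and the sectors meet it in the products of $F$ with three wedges of $D^2$. Take a closed neighborhood $\gamma\times B^3$ of $\gamma$, where $B^3$ is a round ball in $[-1,1]\times D^2$ and $[-1,1]$ is the direction normal to $\gamma$ in $F$. The wedges divide $\partial B^3$ into three bigons. Do the same for $\gamma'$. Glue the two complements by the identity of $S^1\times\partial B^3$, composed with the reflection of $[-1,1]$ if the orientations require it. This gluing matches the sectors.

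Removing $\nu\gamma$ does not change the diffeomorphism types of the $X_i$ and the $H_{ij}$. So the new sectors are the unions of $X_i$ and $X_i'$ along solid torus neighborhoods of $\gamma$ and $\gamma'$ in their boundaries. The new double intersections are the unions of $H_{ij}$ and $H'_{ij}$ along annular neighborhoods of these curves.

Since $\gamma'$ meets a disk of $H'_{ij}$ once, $H_{ij}'$ is the boundary sum of a genus-$(g'-1)$ handlebody and a solid torus with longitude $\gamma'$. Gluing on this solid torus only adds a collar to $H_{ij}$. Hence $H_{ij}\cup H'_{ij}$ is a handlebody of genus $g+g'-1$.

Since $\gamma'$ meets a sphere in $\partial X_i'$ once, it is the circle $S^1\times\{pt\}$ in an $S^1\times S^2$ summand of $\partial X'_i$. Every diffeomorphism of the boundary of a $4$-dimensional $1$-handlebody extends over it \cite{LP}. So $X_i'$ is the boundary sum of $\natural^{k'-1}(S^1\times B^3)$ and a copy of $S^1\times B^3$, in which the gluing region is $S^1\times D^2$ for a disk $D^2\subset\partial B^3$. Again this copy only adds a collar. Hence $X_i\cup X_i'\cong\natural^{k+k'-1}(S^1\times B^3)$.
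\end{proof}

The next lemma lets us apply this to a loop in any homotopy class.

\begin{lem}\label{curve}
Let $X$ have a $(g,k)$-trisection with $g>k$. Then every loop in $X$ is freely homotopic to a simple closed curve on the central surface.
\end{lem}

\begin{proof}
The map $\pi_1(H_{12})\to\pi_1(X_1)$ is an epimorphism between free groups of ranks $g$ and $k$. By Nielsen reduction, $\pi_1(H_{12})$ has a basis $x_1,\dots,x_k,y_1,\dots,y_{g-k}$ in which the $x_i$ map to a basis and the $y_i$ map to $1$. So every element of $\pi_1(X)$ is the image of $wy_1$ for some word $w$ in the $x_i$. The element $wy_1$ belongs to a basis of $\pi_1(H_{12})$. Every outer automorphism of this group is induced by a diffeomorphism of $H_{12}$, so $wy_1$ is represented by a simple closed curve on $\partial H_{12}=F$.
\end{proof}

We now choose the loop in $Y_j$.

\begin{lem}\label{group}
There is an element $c\in\pi_1(Y_j)$ that generates $H_1(Y_j;\ZZ)\cong\ZZ$, and such that the quotient of $\pi_1(Y_j)$ by the normal closure of $c^4$ is cyclic.
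\end{lem}

\begin{proof}
Put $r=12j-5$ and $\pi=\pi_1(\Sigma(2,3,r))$, based at a fixed point of $\tau$. Then $G=\pi_1(Y_j)=\pi\rtimes\langle t\rangle$, where $t$ acts by $\tau_*$ and $t^2$ is central. The involution $\tau$ reverses the Seifert fibers, and it covers the reflection of the base orbifold $S^2(2,3,r)$ that fixes the three cone points. Let $h\in\pi$ be the regular fiber. Then $A=\langle h,t^2\rangle$ is an abelian normal subgroup of $G$, and $G/A$ is the reflection group
\[
\Delta=\langle a_1,a_2,a_3\mid a_1^2=a_2^2=a_3^2=(a_1a_2)^2=(a_2a_3)^3=(a_1a_3)^r=1\rangle .
\]
The group $\pi$ maps onto the rotation subgroup, which is generated by $x=a_1a_2$ and $y=a_2a_3$, and $t$ maps to a reflection. So there is $w\in\pi$ such that $c=wt$ maps to $a_1a_2a_3$. This element generates $H_1(Y_j;\ZZ)$.

Add to $\Delta$ the relation $(a_1a_2a_3)^4=1$. Put $x_i=y^ixy^{-i}$ for $i\in\ZZ/3$. Since
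\[
(a_1a_2a_3)^2=x\,(xy)^{-1}y=x_0x_2,
\]
the involutions $x_0$ and $x_2$ now commute. Conjugating by $y$ shows that all the $x_i$ commute. Hence $(xy)^3=x_0x_1x_2$ has order at most $2$. But $(xy)^r=1$ and $r$ is prime to $6$, so $xy=1$. As $x^2=y^3=1$, this forces $x=y=1$.

It follows that in $G/\langle\!\langle c^4\rangle\!\rangle$ the image of $\pi$ lies in the image of $A$, which is abelian. Since $\pi$ is perfect, its image is trivial. So the quotient is generated by $t=c$.
\end{proof}

By Lemmas~\ref{Y} and \ref{curve}, we may represent $c$ by a simple closed curve on the central surface of a $(4,2)$-trisection of $Y_j$. Let $c_0\subset Z_0$ be the core given by Lemma~\ref{core}. For $j\geq1$, we define $Z_j$ to be the circle sum of $Y_j$ and $Z_0$ along $c$ and $c_0$ provided by Lemma~\ref{sum}.

\begin{prop}\label{homeo}
The manifold $Z_j$ is homeomorphic to $Z_0$.
\end{prop}

\begin{proof}
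Write $L=L(4,1)$ and $I=[0,1]$. Homotopic circles in a $4$-manifold are isotopic, so we may assume that $c_0$ lies in the interior of a collar $I\times L\subset S^1\times L$. Then $Z_j$ is obtained from $Z_0$ by replacing $I\times L$ with
\[
W=\bigl((I\times L)-\nu c_0\bigr)\cup C,\qquad C=Y_j-\nu c.
\]
It suffices to show that $W$ is homeomorphic to $I\times L$ relative to the boundary.

The restriction $H^1(C;\ZZ)\to H^1(\partial C;\ZZ)$ is an isomorphism. So the gluing map extends to a map $f:C\to\overline{\nu c_0}=S^1\times B^3$. The infinite cyclic cover of $Y_j$ is $\RR\times\Sigma(2,3,12j-5)$. The preimage of $c$ is a single line, which has algebraic intersection number $\pm1$ with the homology sphere. By excision its complement is acyclic. Thus $f$ is a homology equivalence with $\ZZ[\ZZ]$ coefficients.

Extend $f$ by the identity to $\Phi:W\to I\times L$. By Lemma~\ref{group},
\[
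\pi_1(W)=\pi_1(Y_j)/\langle\!\langle c^4\rangle\!\rangle\cong\ZZ/4,
\]
and $\Phi$ is an isomorphism on fundamental groups. By the Mayer--Vietoris sequence, $\Phi$ is an isomorphism on homology with $\ZZ[\ZZ/4]$ coefficients. So $\Phi$ is a homotopy equivalence, and it is simple because $\mathrm{Wh}(\ZZ/4)=0$.

Finite groups are good, so the topological surgery sequence
\[
L_5^s(\ZZ[\ZZ/4])\to\mathcal{S}^s_{TOP}(I\times L,\partial)\to[(I\times L)/\partial,G/TOP]\to L_4^s(\ZZ[\ZZ/4])
\]
is exact \cite[Theorem~11.3A]{FQ}. The map $\Phi$ is a homeomorphism over the complement of $\nu c_0$. Its normal invariant therefore comes from
\[
[(S^1\times B^3)/\partial,G/TOP]=\pi_4(G/TOP)\oplus\pi_3(G/TOP)\cong\ZZ .
\]
This group is detected by the signature part of the surgery obstruction, which vanishes for a homotopy equivalence. So the normal invariant is trivial. Finally, $L_5^s(\ZZ[\ZZ/4])=0$ by Wall's calculation for cyclic groups (see \cite{HT}). Hence $\Phi$ is homotopic to a homeomorphism relative to the boundary.
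\end{proof}

\begin{prop}\label{distinct}
We have $\mathcal{D}(Z_0)=\{1\}$, and $4j-1\in\mathcal{D}(Z_j)$ for $j\geq1$.
\end{prop}

\begin{proof}
Choose a spin structure on $Z_0$. Let $\varphi:\pi_1(Z_0)\to\ZZ/4$ send $c_0$ to $1$ and the $S^1$ factor to $0$. The resulting real spin structure is acyclic, because $H_*(L(4,1);\RR_\ell)=0$. Since $Z_0$ has positive scalar curvature, Theorem~\ref{deg}(1) gives $\mathcal{D}(Z_0)=\{1\}$.

On $Y_j$, take the homomorphism to $\ZZ/4$ that sends $c$ to $1$. As $c$ generates $H_1(Y_j;\ZZ)$, the two spin structures on $Y_j$ restrict to the two spin structures on $\partial(\nu c)$. Choose the one that matches the spin structure on $Z_0$ under the gluing. The real spin structures then glue to a real spin structure $\fs$ on $Z_j$. By Lemma~\ref{product} and Theorem~\ref{deg}, it is acyclic and $|\deg(Z_j,\fs)|=(4j-1)\cdot1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
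Lemma~\ref{core} and \eqref{lower} give $g(Z_0)=4$. By Lemma~\ref{sum}, the manifold $Z_j$ admits a $(7,3)$-trisection for $j\geq1$. This proves (1), and (2) is Proposition~\ref{homeo}.

By Proposition~\ref{distinct}, no $Z_j$ with $j\geq1$ is diffeomorphic to $Z_0$. If $Z_i$ is diffeomorphic to $Z_j$ and $i\geq1$, then $4i-1$ lies in the finite set $\mathcal{D}(Z_j)$. So each diffeomorphism type occurs only finitely often, which proves (3).

Finally, $\chi(Z_j)=0$ and $\pi_1(Z_j)\cong\ZZ\times\ZZ/4$. By \eqref{lower} and (1), we have $g(Z_j)\in\{4,7\}$. One of these two values is taken by infinitely many of the diffeomorphism types.
\end{proof}

\begin{rem}
The obvious section $t$ of $Y_j$ cannot be used in place of $c$. Since $t^2$ is central, killing $t^4$ leaves the Brieskorn group intact. This is why Lemma~\ref{sum} is stated for an arbitrary curve on one of the two central surfaces.
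\end{rem}

Consider the least $g$ for which there is an exotic pair of closed orientable $4$-manifolds, both of trisection genus $g$. By Theorem~\ref{main} and \cite{MZ17}, it lies between $3$ and $7$. A positive answer to the following question would show that it is $3$ or $4$, while a negative answer would disprove Conjecture~\ref{conj}.

\begin{qst}
Does $Z_1$ admit a trisection of genus $4$?
\end{qst}

\end{document}
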